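# Exact adiabatic elimination and the ballistic front of a microswimmer driven by α-stable noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar microswimmer turned by a constant torque and by symmetric α-stable noise is known to diffuse at times beyond the angular relaxation time $\tau$. We eliminate its heading without truncating the moment hierarchy. For every initial state, the distribution of the position lies within $Ce^{-ct/\tau}$, in total variation, of a solution of a closed equation given by a convergent gradient series. The constants depend neither on $\alpha$ nor on the torque. They also serve for every mixture of stable noises, including Gaussian noise and tumbling. For an isotropic point source, the ordinary diffusion equation errs by $B\tau/t+O(\tau^2/t^2)$, where $B$ is explicit and lies between two positive absolute constants. We also find, with exact constants, how the distribution decays at the front $r=v_0t$. The decay exponent depends on $\alpha$, and any nonzero torque produces a transition at $\alpha=1$.

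## I. Introduction

Many active particles are modeled as points of constant speed whose heading turns under a torque and a noise. Heavy-tailed noise accounts for occasional sharp turns. The motion is ballistic while the heading is remembered and diffusive afterwards, so one looks for a closed description of the position alone.

Noetel, Sokolov and Schimansky-Geier [1] obtained one for α-stable noise. They truncated the equations for the velocity moments and arrived at a diffusion equation with the Green-Kubo coefficient of Ref. [2]. Their derivation gives no bound on the error. They expected the result to hold for $t\gg\tau$ and $r\ll v_0t$, and their simulations showed a weak influence of $\alpha$ near $r=v_0t$.

Later work went beyond the truncation. Sevilla [3] wrote the exact Fourier-Laplace propagator for arbitrary turning angles as a continued fraction and computed the kurtosis. Convergence criteria for such memory kernels are given in Refs. [4,5]. Corrections in powers of $\tau/t$ were derived for several torque-free models [6], and decay rates of Fourier modes were proved for Gaussian noise without torque [7]. For fixed parameters, the classical spectral method for Markov processes yields Gaussian limits and Edgeworth corrections [8].

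To our knowledge, none of these works bounds the error of the coarse-grained distribution uniformly in the torque and the noise. There are two obstacles. In diffusive units the speed grows without bound with the torque, and as $\alpha\to0$ the noise ceases to smooth the distribution.

The far tail is known for Gaussian noise without torque, where the rate function follows from the Mathieu equation and has a simple pole at the front [9–11]. For stable processes with drift, Aurzada and Dereich [12] showed that the probability of staying in a strip of width $\varepsilon$ has a logarithm of order $\varepsilon^{-\alpha}$ for $\alpha\ge1$ and of order $\varepsilon^{-1}|\ln\varepsilon|$ for $\alpha<1$. Their theorem suggests the orders of magnitude found below, but it concerns a different functional and gives no constants.

Here we prove an elimination that is exponentially accurate and uniform in all parameters, and we determine the front for all $\alpha$ and all torques. Section II introduces the model and states the results. Section III constructs the slow mode, and Sec. IV carries out the elimination. Section V treats the front. Two technical estimates are proved in the appendices.

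## II. The Model

The position and the heading obey

$$
\dot{\mathbf r}=v_0(\cos\phi,\sin\phi),\qquad \dot\phi=\Omega+\frac{\sigma}{v_0}\xi(t).\tag{1}
$$

Thus $\phi_t=\phi_0+\Omega t+L_t$, where $L$ is a symmetric Lévy process with $\langle e^{inL_t}\rangle=e^{-\gamma_nt/\tau}$. For α-stable noise, $\gamma_n=|n|^\alpha$ and $\tau=(v_0/\sigma)^\alpha$. We allow any mixture

$$
\gamma_0=0,\qquad \gamma_n=\int_{[0,2]}|n|^\alpha\,m(d\alpha)\quad(n\ne0),\tag{2}
$$

where $m$ is a probability measure. The value $\alpha=2$ is rotational diffusion, and $\alpha=0$ stands for tumbles to a uniformly distributed heading. In all cases $1=\gamma_1\le\gamma_n\le n^2$ for $n\neq0$.

Put $\omega=\Omega\tau$ and $v=\sqrt{1+\omega^2}$. We measure time in units of $\tau$ and length in units of $v_0\tau/v$. The speed is then $v$, and the diffusion equation of Ref. [1] becomes $\partial_t\rho=\frac12\Delta\rho$, with propagator

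$$
G_t(\mathbf r)=\frac{e^{-z}}{2\pi t},\qquad z=\frac{r^2}{2t}.
$$

Let $\rho_t$ be the distribution of $\mathbf r_t$. We write $\|\cdot\|_1$ for the total variation norm, which is the $L^1$ norm for densities. Define

$$
a_2=\frac{1-\omega^2}{2(1+\omega^2)},\qquad
\lambda_4=-\frac{a_2}{2}+\frac{\gamma_2(1-\omega^2)-4\omega^2}{8(\gamma_2^2+4\omega^2)}.\tag{3}
$$

**Theorem 1.** *The following statements hold for all $t\ge1$, all mixtures (2) and all $\omega\in\mathbb R$. The positive constants $C$, $c$, $C_N$ and the $O$-terms are independent of $m$ and $\omega$.*

*(a) There is a series $\lambda(k)=\sum_{j\ge1}\lambda_{2j}k^{2j}=-k^2/2+\lambda_4k^4+\dots$, convergent for $|k|<1/8$, with the following property. For every initial distribution of position and heading there is a solution $\rho^s_t$ of*

$$
\partial_t\rho^s=\sum_{j\ge1}\lambda_{2j}(-\Delta)^j\rho^s,\tag{4}
$$

*containing only wave numbers $k\le1/16$, such that*

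$$
\|\rho_t-\rho_t^s\|_1\le Ce^{-ct}.\tag{5}
$$

*(b) Let the swimmer start at the origin with uniform heading. There are polynomials $Q_0=1$, $Q_1=2a_2(1-z)+4\lambda_4(z^2-4z+2)$, $Q_2,\dots$ such that, for every $N$,*

$$
\Big\|\rho_t-G_t\sum_{j=0}^Nt^{-j}Q_j(z)\Big\|_1\le C_Nt^{-N-1}.
$$

*In particular,*

$$
\|\rho_t-G_t\|_1=\frac Bt+O(t^{-2}),\qquad B=\int_0^\infty|Q_1(z)|e^{-z}dz,\qquad c\le B\le C.\tag{6}
$$

*(c) Let the swimmer start at the origin with a prescribed heading, and let $\mathbf b$ be the unit vector at angle $\arctan\omega$ from it. Then $\|\rho_t-G_t\|_1=\sqrt{2/(\pi t)}+O(1/t)$, while $\|\rho_t-G_t(\cdot-\mathbf b)\|_1\le C/t$.*

The second theorem concerns displacements that are a fraction $u$ of the largest possible one.

**Theorem 2.** *Let $\gamma_n=|n|^\alpha$ with $0<\alpha\le2$, and let the swimmer start at the origin. For $0\le u<1$ the limit*

$$
I(u)=-\lim_{t\to\infty}t^{-1}\ln\operatorname{Prob}(|\mathbf r_t|\ge uvt)
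$$

*exists and is finite. As $u\to1$ it behaves as follows.*

*(a) If $\alpha\ge1$ or $\omega=0$, then*

$$
I(u)\sim\frac{2\mu}{\alpha+2}\left[\frac{\alpha\mu}{2(\alpha+2)(1-u)}\right]^{\alpha/2}.\tag{7}
$$

*For $\alpha\ne1$, $\mu$ is the ground-state energy of $-d^2/dp^2+|p|^\alpha$ on the line, independently of the torque. For $\alpha=1$ it is the smallest positive root of*

$$
\operatorname{Re}\Big[\zeta\,\mathrm{Ai}'(-\mu/\zeta^2)\,\overline{\mathrm{Ai}(-\mu/\zeta^2)}\Big]=0,\qquad\zeta=(1+i\omega)^{1/3}\ \text{(principal root)}.\tag{8}
$$

*(b) If $\alpha<1$ and $\omega\ne0$, then*

$$
I(u)\sim\frac{(1-\alpha)|\omega|}{4\sqrt{6(1-u)}}\,\ln\frac1{1-u}.\tag{9}
$$

For $\alpha=2$ we have $\mu=1$, and Eq. (7) gives $1/[8(1-u)]$, the known torque-free result [9–11].

## III. Kinetic approach without truncation

Start the swimmer at the origin with $\phi_0=0$, and write $\mathbf k=k(\cos\vartheta,\sin\vartheta)$. By rotational symmetry, the characteristic function $\chi(\mathbf k,t)=\langle e^{-i\mathbf k\cdot\mathbf r_t}\rangle$ equals $\langle\exp(-ikv\int_0^t\cos\phi_s\,ds)\rangle$ evaluated for the initial heading $-\vartheta$. Expand $\chi=\sum_nf_n(k,t)e^{in\vartheta}$. The backward equation gives

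$$
\dot f=-H_kf,\qquad (H_kf)_n=\psi_nf_n+\frac{ikv}2(f_{n-1}+f_{n+1}),\qquad\psi_n=\gamma_n+i\omega n.\tag{10}
$$

The initial value is the unit sequence $e_0$. Averaging over the initial heading leaves only $f_0$.

We work in $\ell^2(\mathbb Z)$, with norm $\|\cdot\|$. For real $k$ the off-diagonal part of $H_k$ is bounded and skew-adjoint. Hence $e^{-tH_k}$ is a contraction semigroup, and

$$
\operatorname{Re}\sum_n\bar f_n(H_kf)_n=\sum_n\gamma_n|f_n|^2.\tag{11}
$$

Also, $v\le|\psi_n|\le n^2v$ for $n\ne0$.

**Lemma 1.** *For complex $|k|<1/8$ there are analytic functions $\lambda(k)$ and $U_n(k)$ with*

$$
H_kU=-\lambda U,\qquad U_0=1,\qquad|U_n|\le(2|k|)^{|n|},\qquad|\lambda|\le\tfrac14 .
$$

*The function $\lambda$ is even, and $U_n$ has the parity of $n$. Put $a(k)=1/\sum_nU_n^2$. For real $k$,*

$$
\lambda(k)\le-k^2/4,\qquad\big\|e^{-tH_k}e_0-ae^{\lambda t}U\big\|\le3e^{-t/2}.\tag{12}
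$$

*Proof.* For $|s|\le1/2$ and $n\ge1$, consider the continued fractions of Ref. [3],

$$
M_n^\pm=\frac{kv/2}{s+\psi_{\pm n}+(kv/2)M_{n+1}^\pm}.\tag{13}
$$

If $|M_{n+1}^\pm|\le2|k|$, the denominator has modulus at least $v/2-v/64>v/4$. Each step therefore maps the disc of radius $2|k|$ into itself, with Lipschitz constant at most $4|k|^2\le1/16$. The fractions converge uniformly. They are analytic in $(s,k)$ and odd in $k$, and $|M_n^\pm|\le2|k|$.

Put $K_n=(kv/2)(M_n^++M_n^-)$. Its two terms can each be of order $v$, but they nearly cancel. Indeed, when the reciprocals of Eq. (13) are added, the torque drops out:

$$
K_n=M_n^+M_n^-\big[2(s+\gamma_n)+K_{n+1}\big].
$$

Iteration gives

$$
K_1=2\sum_{n\ge1}(s+\gamma_n)W_n,\qquad W_n=\prod_{j=1}^nM_j^+M_j^-.\tag{14}
$$

Consequently $|K_1|\le2\sum_{n\ge1}(\frac12+n^2)16^{-n}<1/4$ for every torque.

By Rouché's theorem, $s+K_1(s,k)$ has exactly one zero $\lambda(k)$ in $|s|<1/2$. It is analytic and even in $k$, and $|\lambda|\le1/4$. Set $U_{\pm n}=(-i)^n\prod_{j\le n}M_j^\pm(\lambda,k)$. The rows $n\ne0$ of $(\lambda+H_k)U=0$ are Eq. (13), and the row $n=0$ is $\lambda+K_1=0$.

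Now let $k$ be real. Uniqueness of the zero makes $\lambda$ real. Thus $M_n^-=\overline{M_n^+}$ and $W_n=|U_n|^2$, and Eq. (14) gives

$$
\lambda\Big(1+2\sum_{n\ge1}W_n\Big)=-2\sum_{n\ge1}\gamma_nW_n\le-2W_1.
$$

The bracket is at most $17/15$. For $n=1$, the denominator in Eq. (13) has modulus at most $(1+\frac14+\frac1{64})v$, so $W_1\ge k^2/7$. Hence $\lambda\le-k^2/4$.

Finally, $H_k$ is symmetric for the bilinear pairing $(f,g)=\sum f_ng_n$. The vector $g(t)=e^{-tH_k}(e_0-aU)$ satisfies $(g,U)=0$ at $t=0$, and therefore at all times. Since $\sum_{n\ne0}|U_n|^2\le2/15$, this implies

$$
|g_0|^2\le\tfrac2{15}\sum_{n\ne0}|g_n|^2.
$$

Equation (11) now gives $d\|g\|^2/dt\le-\frac{30}{17}\|g\|^2$. As $|a|\le15/13$, we have $\|g(0)\|\le3$, and Eq. (12) follows. ∎

To find the first coefficients, expand Eq. (13):

$$
U_{\pm1}=-\frac{ikv}{2\psi_{\pm1}}+O(k^3),\qquad
\lambda+\frac{k^2v^2}4\sum_\pm\frac1{\lambda+\psi_{\pm1}+k^2v^2/(4\psi_{\pm2})}=O(k^6).\tag{15}
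$$

Thus $a=1+a_2k^2+\dots$ and $\lambda=-k^2/2+\lambda_4k^4+\dots$, with

$$
a_2=\frac{v^2}2\operatorname{Re}\frac1{\psi_1^2},\qquad\lambda_4=-\frac{a_2}2+\frac{v^4}8\operatorname{Re}\frac1{\psi_1^2\psi_2}.
$$

These are the values in Eq. (3).

## IV. Adiabatic elimination

It remains to show that all other wave numbers relax at a uniform rate. We use Wei's theorem [13]: if $H$ is a maximally accretive operator on a Hilbert space, then

$$
\|e^{-tH}\|\le e^{\pi/2-t\Psi},\qquad\Psi=\inf\{\|(H-iy)f\|:\ y\in\mathbb R,\ \|f\|=1\}.\tag{16}
$$

Let $\Psi(k)$ denote this quantity for $H_k$.

**Lemma 2.** *For $k>0$, $\Psi(k)\ge k^2/(9+5k)^2$.*

*Proof.* Let $\|f\|=1$ and $\delta=\|(H_k-iy)f\|$. We may assume $\delta\le1/2$. By Eq. (11), $|f_n|\le\sqrt\delta$ for $n\ne0$, and $|f_0|\ge1/\sqrt2$. The row $n=0$ gives $|y||f_0|\le\delta+kv\sqrt\delta$, so $|y|\le1+kv$. The row $n=1$ then gives

$$
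\frac{kv}{2\sqrt2}\le\delta+\Big(v+|y|+\frac{kv}2\Big)\sqrt\delta\le v\Big(3+\frac{3k}2\Big)\sqrt\delta .
$$

The speed $v$ cancels, and the bound follows. ∎

Total variation also requires decay in $k$. The distribution may have a singular part, as it does for pure tumbling, so a small piece must be removed first.

**Lemma 3.** *For $t\ge1$, $\rho_t$ is a sum $\rho^\flat+\rho^\sharp$ of positive measures with $\|\rho^\flat\|_1\le Ce^{-ct}$. The Fourier transform $\chi^\sharp$ of $\rho^\sharp$ satisfies*

$$
\int_0^{2\pi}|\chi^\sharp|^2d\vartheta\le Ck^{-4}e^{-ct}\qquad(k\ge1/32).
$$

The proof is in Appendix A.

*Proof of Theorem 1.* Fix a smooth cutoff $\Theta(k)$ that equals $1$ for $k\le1/32$ and $0$ for $k\ge1/16$. Define $\rho^s_t$ by its Fourier transform

$$
\hat\rho^s_t(\mathbf k)=\Phi(\mathbf k)e^{\lambda(k)t},\qquad\Phi(\mathbf k)=\Theta(k)a(k)\sum_nU_n(k)e^{in\vartheta}.\tag{17}
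$$

It solves Eq. (4).

By Lemma 1, $U_{\pm n}e^{\pm in\vartheta}$ is $(k_x\pm ik_y)^n$ times an analytic function of $k^2$ of modulus at most $2^n$. The sum in Eq. (17) is therefore analytic and uniformly bounded on the complex domain $|k_x|+|k_y|<1/8$, and so are $a$ and $\lambda/k^2$. By Cauchy's estimates, their derivatives on the support of $\Theta$ are bounded by absolute constants.

Put $\varepsilon=t^{-1/2}$ and $\mathbf k=\varepsilon\mathbf p$. The transform (17) becomes

$$
F(\mathbf p,\varepsilon)=\Phi(\varepsilon\mathbf p)\exp\big[\lambda(\varepsilon p)/\varepsilon^2\big].
$$

By Eq. (12), each derivative of $F$ in $(\mathbf p,\varepsilon)$ is bounded for $|\varepsilon|\le1$ by a fixed polynomial in $p$ times $e^{-p^2/4}$. Thus $F$ is a smooth function of $\varepsilon$ with values in the Sobolev space $H^4(\mathbb R^2)$, with absolute bounds. The Cauchy-Schwarz inequality gives, for any $g$,

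$$
\int(1+r^2)|g|\,d^2r\le C\|\hat g\|_{H^4}.\tag{18}
$$

Undoing the scaling, we obtain $\int r^2|\rho^s_t|\le Ct$. The true distribution obeys the same bound, because

$$
\langle r_t^2\rangle=2v^2\operatorname{Re}\left[\frac t{\psi_1}-\frac{1-e^{-\psi_1t}}{\psi_1^2}\right]\le2t+4.
$$

Next we compare $\chi^\sharp$ with $\hat\rho^s_t$. For $k\le1/32$, their difference is exponentially small in $L^2(d\vartheta)$, by Eq. (12) and the bound on $\rho^\flat$. For $k\ge1/32$, each is exponentially small in $L^2(d^2k)$, by Lemma 3 and by $\lambda\le-k^2/4$. Plancherel's theorem gives $\|\rho^\sharp-\rho_t^s\|_{L^2}\le Ce^{-ct}$. Splitting the plane at radius $R$, we find

$$
\|\rho^\sharp-\rho^s_t\|_1\le CRe^{-ct}+Ct/R^2.
$$

The choice $R=e^{ct/2}$ proves Eq. (5) for our initial state. Every initial distribution is a mixture of rotated and translated copies of this state, and Eq. (4) is invariant under these motions. This proves (a).

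For a uniform heading, $\Phi$ is replaced by $\Theta a$, and $F$ is even in $\varepsilon$. Taylor's formula in $H^4$ gives, to any order,

$$
F=e^{-p^2/2}\big[1+\varepsilon^2(a_2p^2+\lambda_4p^4)+\dots\big],
$$

with polynomial coefficients in $p^2$. Equations (5) and (18) turn this into the expansion in (b). Its first correction is $(-a_2\Delta+\lambda_4t\Delta^2)G_t=t^{-1}Q_1G_t$.

The number $B$ is a norm of the pair $(a_2,\lambda_4)$. This pair is continuous on the compact set $1\le\gamma_2\le4$, $0\le\omega^2\le\infty$. It never vanishes there, since $a_2=0$ forces $\omega^2=1$ and then $\lambda_4=-1/[2(\gamma_2^2+4)]$. Hence $c\le B\le C$.

For a prescribed heading, Eq. (15) gives $\Phi=1-i\mathbf k\cdot\mathbf b+O(k^2)$. The same argument yields $\rho_t=G_t-\mathbf b\cdot\nabla G_t+O(1/t)$ in total variation. Since $\|\mathbf b\cdot\nabla G_t\|_1=\sqrt{2/(\pi t)}$, and $G_t(\cdot-\mathbf b)$ has the same expansion, (c) follows. ∎

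## V. The ballistic front

From here on the noise is α-stable. In this section and in Appendix B, constants may depend on $\alpha$ and $\omega$.

Let $A$ be the generator of the heading, and let $h$ be real. The transition density on the circle is continuous and strictly positive. The kernel of $e^{t(A+h\cos\phi)}$ lies between $e^{-|h|t}$ and $e^{|h|t}$ times this density. By Jentzsch's theorem for positive kernels, $A+h\cos\phi$ has a simple real eigenvalue $\Lambda(h)$ of largest real part. Its eigenfunction is bounded above and below by positive constants. The eigenvalue is even in $h$, and it is analytic because it is simple and isolated [14].

It follows that $t^{-1}\ln\langle e^{\mathbf h\cdot\mathbf r_t/v}\rangle\to\Lambda(|\mathbf h|)$ for every $\mathbf h\in\mathbb R^2$. This limit is finite and differentiable everywhere. The Gärtner-Ellis theorem [15] therefore gives a large deviation principle for $\mathbf r_t/(vt)$, with the radial rate function

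$$
I(u)=\sup_{h\ge0}\big[E(h)-(1-u)h\big],\qquad E(h)=h-\Lambda(h).\tag{19}
$$

Here $E(h)$ is the principal eigenvalue of $V-A$, where $V=h(1-\cos\phi)$.

**Lemma 4.** *As $h\to\infty$, $E(h)\sim\mu(h/2)^{\alpha/(\alpha+2)}$ if $\alpha\ge1$ or $\omega=0$, with $\mu$ as in Theorem 2. If $\alpha<1$ and $\omega\ne0$, then*

$$
E(h)\sim E_*(h)=h^{1/3}\left[\frac{(1-\alpha)|\omega|\ln h}{4\sqrt2}\right]^{2/3}.\tag{20}
$$

The proof is in Appendix B.

*Proof of Theorem 2.* Since $E(h)=o(h)$, the function (19) is finite for $u<1$. It is convex, hence continuous, and it is nondecreasing on $[0,1)$. The upper and lower large deviation bounds for the tail therefore coincide, and the limit exists.

Put $\delta=1-u$. Bounded ranges of $h$ contribute $O(1)$ to Eq. (19), so $E$ may be replaced by its asymptotic form as $\delta\to0$.

In case (a), write $h=2N^{\alpha+2}$. The maximum of $\mu N^\alpha-2\delta N^{\alpha+2}$ occurs at $N^2=\alpha\mu/[2(\alpha+2)\delta]$ and equals the right side of Eq. (7).

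In case (b), the maximum of $E_*(h)-\delta h$ occurs where $\delta h\sim E_*/3$, and there $\ln h\sim\frac32\ln(1/\delta)$. Its value is asymptotic to

$$
\frac23E_*\sim\frac2{3\sqrt{3\delta}}\,\frac{(1-\alpha)|\omega|\ln h}{4\sqrt2},
$$

which is Eq. (9). ∎

## VI. Discussion and conclusions

i) The diffusion equation of Ref. [1] is the first term of Eq. (4). For an isotropic source its error has the exact order $\tau/t$. No choice of noise or torque makes this order better or worse. The distance from the origin has the same distribution for every initial heading, so the Rayleigh law holds with error at most $C\tau/t$ in all cases.

ii) The stability index enters the first correction through $\gamma_2=2^\alpha$. The telegrapher's equation of Ref. [1] has the slow root $-k^2/2-k^4/4+\dots$, whereas

$$
\lambda_4+\frac14=\frac{\gamma_2+4(\gamma_2^2-1)\omega^2+(12-\gamma_2)\omega^4}{8(1+\omega^2)(\gamma_2^2+4\omega^2)}>0.
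$$

That equation therefore misses the fourth-order coefficient for every noise and torque.

iii) For small $h$ we have $\Lambda(h)=\lambda(ih/v)$, since both are the eigenvalue branch that starts at zero. Hence $I(u)=\frac12(vu)^2-\lambda_4(vu)^4+O(u^6)$. If $\lambda_4\ne0$, the Gaussian tail is wrong by a factor exponential in $t$ at any fixed small $u>0$. The condition $r\ll v_0t$ does not by itself guarantee relative accuracy.

iv) To come close to the front, a swimmer must keep its heading in a window of width of order $\sqrt{1-u}$. For $\alpha>1$ the noise dominates inside such a window, and the torque is irrelevant. For $\alpha<1$ the torque sweeps the heading across the window, and a rare jump must return it after each sweep. The number of sweeps gives the power in Eq. (9), and the cost of each jump gives the logarithm.

v) We have not optimized the constants of Theorem 1. Theorem 2 takes $t\to\infty$ before $u\to1$, and it is not uniform as $\alpha\to1$ or $\omega\to0$. Skewed noise and position-dependent coefficients are not covered.

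In summary, the heading can be eliminated with exponential accuracy, uniformly from Gaussian noise to tumbling and at any torque. The index $\alpha$ affects the scaled bulk distribution only at order $\tau/t$, but it determines the law of decay at the front.

## Appendix A: Short wavelengths

We prove Lemma 3, starting from an estimate of velocity-averaging type [16].

**An averaging estimate.** Let $\tilde H_k$ be the operator (10) with $\gamma_n$ replaced by any numbers $0\le\tilde\gamma_n\le n^2$. Suppose that $\|f\|\le1$ and $\|(\tilde H_k-iy)f\|\le\delta$, with $y$ real and $\delta\ge1$. We claim that

$$
|f_n|\le C(1+n^2)(\delta/k)^{1/13}.\tag{A1}
$$

We may assume $\delta\le k$. Identify $f$ with the function $\sum f_ne^{in\phi}$, and put $X=\cos\phi-y/(kv)$. Then

$$
ikv(Xf)_n=\big((\tilde H_k-iy)f\big)_n-\tilde\psi_nf_n .
$$

Since $|\tilde\psi_n|\le n^2v$, we get $\|Xf\|_{H^{-2}}\le2\delta/k$. For $0<\eta\le1$, write

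$$
f=\frac X{X^2+\eta^2}\,(Xf)+\frac{\eta^2}{X^2+\eta^2}\,f.
$$

The first multiplier has $C^2$ norm at most $C\eta^{-3}$. The set $\{|X|\le s\}$ has measure at most $C\sqrt s$, so the second multiplier has $L^2$ norm at most $C\eta^{1/4}$. Therefore

$$
|f_n|\le C(1+n^2)\eta^{-3}\delta/k+C\eta^{1/4}.
$$

The choice $\eta=(\delta/k)^{4/13}$ gives Eq. (A1).

**The case $m([1,2])\ge1/2$.** Here $\gamma_n\ge|n|/2$. Let $\|f\|=1$ and $\delta=\max(1,\|(H_k-iy)f\|)$. Equation (11) gives $\sum|n||f_n|^2\le2\delta$. Together with Eq. (A1), this yields

$$
\tfrac12\le\sum_{|n|\le4\delta}|f_n|^2\le C\delta^5(\delta/k)^{2/13}.
$$

Hence $\delta\ge ck^{2/67}$. This bounds $\Psi(k)$ for large $k$, and Lemma 2 covers bounded $k$. We conclude that $\Psi(k)\ge ck^{2/67}$ for $k\ge1/32$. By Eq. (16), $\|e^{-tH_k}e_0\|\le Ck^{-2}e^{-ct}$ for $t\ge1$. Lemma 3 holds with $\rho^\flat=0$.

**The case $m([0,1))>1/2$.** For $0<\alpha<1$, stable jumps of size $x$ have rate density $c_\alpha|x|^{-1-\alpha}$, where $c_\alpha=\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$. After wrapping onto the circle, this density is at least

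$$
2c_\alpha\sum_{j\ge1}(2\pi j)^{-1-\alpha}\ge\frac{2c_\alpha}{\alpha(2\pi)^{1+\alpha}}\ge\frac1{2\pi}\,\frac{\Gamma(1+\alpha)}{\pi^2}>\frac1{2\pi}\cdot\frac1{12}.
$$

For $\alpha=0$ the density is $1/(2\pi)$. The noise is thus the independent sum of uniform tumbles at rate $q=1/24$ and a Lévy noise with exponents $\tilde\gamma_n=\gamma_n-q$ for $n\ne0$.

Let $\rho^\flat$ be the contribution of paths with fewer than 29 such tumbles up to time $t$. Its mass is at most $Ce^{-qt/2}$.

Let $\tilde\chi$ and $\tilde f_0$ be the characteristic functions of the motion without these tumbles, for prescribed and uniform heading respectively. After each tumble the heading is uniform and independent of the past. Conditioning on the first 29 tumble times gives

$$
\chi^\sharp=\big(qe^{-qt}\tilde\chi\big)*\big(qe^{-qt}\tilde f_0\big)^{*28}*f_0,\tag{A2}
$$

where $*$ is convolution in time.

Consider the transform

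$$
Y(y)=\int_0^\infty e^{-(q/2-iy)t}\tilde f_0\,dt=\big((q/2-iy+\tilde H_k)^{-1}e_0\big)_0 .
$$

The vector $f=\frac q2(q/2-iy+\tilde H_k)^{-1}e_0$ has norm at most $1$, and $(\tilde H_k-iy)f=\frac q2(e_0-f)$. Equation (A1) with $\delta=1$ gives $|Y|\le Ck^{-1/13}$. Plancherel's theorem gives $\int|Y|^2dy\le2\pi/q$. Hence $\int|Y|^{28}dy\le Ck^{-2}$.

By Fourier inversion, the middle factor in Eq. (A2) is at most $Ck^{-2}e^{-qt/2}$ in modulus. Moreover $|\tilde\chi|\le1$, and $|f_0|\le Ce^{-ct}$ for $k\ge1/32$ by Lemma 2 and Eq. (16). Therefore $|\chi^\sharp|\le Ck^{-2}e^{-ct}$. ∎

## Appendix B: The principal eigenvalue at large tilt

We prove Lemma 4. The eigenvalue $E(h)$ is the exponential decay rate of $\langle\exp(-\int_0^tV(\phi_s)\,ds)\rangle$. Iterating the Markov property therefore shows, for any interval $J$ and time $T$, that

$$
E(h)\le-\frac1T\ln\inf_{\phi_0\in J}\Big\langle e^{-\int_0^TV(\phi_s)ds}\,\mathbf 1\{\phi_T\in J\}\Big\rangle.\tag{B1}
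$$

**The case $\alpha\ge1$ or $\omega=0$.** Put $h=2N^{\alpha+2}$ and $p=n/N$. In the Fourier basis, $N^{-\alpha}(V-A)$ acts as

$$
(\mathcal K_Nf)_n=N^2(2f_n-f_{n+1}-f_{n-1})+\big(|p|^\alpha+i\omega N^{1-\alpha}p\big)f_n.
$$

Its formal limit is $\mathcal K=-d^2/dp^2+|p|^\alpha+i\omega_*p$, where $\omega_*=\omega$ for $\alpha=1$ and $\omega_*=0$ otherwise. We define $\mathcal K$ by its closed sectorial form on $\{f\in H^1(\mathbb R):|p|^{\alpha/2}f\in L^2\}$. The resolvent $\mathcal R=(1+\mathcal K)^{-1}$ is compact.

Identify sequences with step functions of step $1/N$. Extend $\mathcal R_N=(1+\mathcal K_N)^{-1}$ by zero on their orthogonal complement in $L^2(\mathbb R)$. We show that $\mathcal R_N\to\mathcal R$ in norm.

Let $g_N\to g$ weakly and put $f_N=\mathcal R_Ng_N$. Pair the equation for $f_N$ with $f_N$ and take the real part. This bounds, in $L^2$, the functions $f_N$, their difference quotients at step $1/N$, and $|p|^{\alpha/2}f_N$. By the Kolmogorov-Riesz criterion, the sequence $f_N$ is precompact and its limit points lie in the form domain. Testing against smooth compactly supported functions shows that every limit point equals $\mathcal Rg$.

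Since $\mathcal R$ is compact, it follows that $(\mathcal R_N-\mathcal R)g_N\to0$ for every weakly convergent sequence. This implies convergence in norm.

Spectra of compact operators are continuous under norm convergence [14]. The spectral radius of $\mathcal R_N$ is its eigenvalue $1/(1+E/N^\alpha)$. Provided that the spectral radius of $\mathcal R$ is positive, $E/N^\alpha$ thus converges to the smallest real eigenvalue $\mu$ of $\mathcal K$. This eigenvalue is positive because the real part of the form is positive.

If $\omega_*=0$, the proviso holds by self-adjointness. For $\alpha=1$, apply Eq. (B1) with $J=[-d,d]$ and $T=d$. The process $\omega t+L_t$ is self-similar with index one and has a positive density. So, with probability at least $c$, the heading ends in $J$ and stays in $[-Cd,Cd]$. This gives $E\le Chd^2+C/d$. Taking $d=h^{-1/3}$ shows that $E/N$ is bounded, which again gives the proviso.

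For $\alpha=1$ and real $\mu$, the solution of $\mathcal Kf=\mu f$ that decays on $p>0$ is $\mathrm{Ai}(\zeta p-\mu/\zeta^2)$. The one that decays on $p<0$ is its reflected complex conjugate. Their Wronskian vanishes exactly when Eq. (8) holds. At $\omega=0$ this is the known Airy solution of the Cauchy oscillator [17].

**The case $\alpha<1$, $\omega\ne0$: lower bound.** By reflection, take $\omega>0$. Fix $0<\eta<1/4$ and put $E_1=(1-\eta)E_*$. Define

$$
V_-=(E_1-V)_+,\qquad V_+=\kappa\min\{E_1,(V-E_1)_+\},
$$

with $\kappa$ chosen so that $V_+$ and $V_-$ have equal integrals over the circle. For large $h$ we have $\kappa\le1$, because $\int V_-\,d\phi=o(E_1)$.

Let $g$ be a periodic $C^1$ function with $\omega g'=V_+-V_-$. Then $|g'|\le E_1/\omega$ and $\omega g'-V\le-E_1$. Since $E_1/h\to0$, the oscillation of $g$ is

$$
S=\frac1\omega\int V_-\,d\phi\sim\frac{4\sqrt2\,E_1^{3/2}}{3\omega\sqrt h}=(1-\eta)^{3/2}\,\frac{1-\alpha}3\,\ln h.
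$$

The jump part of $e^{-g}Ae^g$ is at most

$$
e^S\int\min\{1,E_1|x|/\omega\}\,c_\alpha|x|^{-1-\alpha}dx=Ce^SE_1^\alpha .
$$

This is $o(E_1)$, because $E_1=h^{1/3+o(1)}$ and $(1-\eta)^{3/2}<1$. Thus $(A-V)e^g\le-E_2e^g$ with $E_2=(1-o(1))E_1$. Consequently $\exp[E_2t-\int_0^tV\,ds+g(\phi_t)]$ is a supermartingale, and

$$
E(h)\ge(1-\eta-o(1))E_*.
$$

**The case $\alpha<1$, $\omega\ne0$: upper bound.** Put $d=\sqrt{2E_*/h}$, $T=2d/\omega$ and $J=[-d-\eta d,-d+\eta d]$. Split $L$ into its jumps of modulus at most $d$ and its larger jumps. The two parts are independent.

The moduli of the small jumps in $[0,T]$ have a sum with mean $CTd^{1-\alpha}=o(d)$. For large $h$ this sum is below $\eta d/2$ with probability at least $1/2$. The large jumps have total rate $Cd^{-\alpha}$, and $Td^{-\alpha}\to0$.

Given $\phi_0\in J$, require in addition exactly one large jump in $[0,T]$. It should occur during $[(1-\eta)T,T]$ and have size within $\eta d/2$ of $-3d-\phi_0$. Such a jump has modulus between $d$ and $3d$, so the whole event has probability at least $c_\eta d^{1-\alpha}$.

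On this event, $\phi_T\in J$ and $|\phi_s|\le2d$ throughout. Moreover $|\phi_s+d-\omega s|\le2\eta d$ for $s<(1-\eta)T$. Using $V\le h\phi^2/2$, we find $\int_0^TV\,ds\le(\frac13+C\eta)E_*T$. Equation (B1) gives

$$
E(h)\le\Big(\frac13+C\eta\Big)E_*+\frac\omega{2d}\Big[(1-\alpha)\ln\frac1d-\ln c_\eta\Big].
$$

Since $\ln(1/d)\sim\frac13\ln h$, the last term is asymptotic to $\frac23E_*$. Letting $\eta\to0$ in the two bounds proves Eq. (20). ∎
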